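\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\Ex{\mathbb E}
\newcommand\g{\mathfrak g}
\newcommand\lk{\operatorname{lk}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\tr{\operatorname{tr}}
\newcommand\osum{\sideset{}{'}\sum}

\begin{document}

\title[Sublinks and Goussarov-Vassiliev triviality]{Sublinks, Milnor invariants and Goussarov-Vassiliev triviality of links}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Habiro proved that, for $n\ge2$, an $(n+1)$-component Brunnian link has the same Goussarov-Vassiliev invariants of degree $<2n$ as an unlink. We replace the Brunnian hypothesis by a necessary and sufficient one. For $d\ge3$, a link in a connected, oriented $3$-manifold has the same invariants of degree $<d$ as an unlink, with values in every abelian group, if and only if each of its sublinks with at most $\lceil d/2\rceil$ components does. The number $\lceil d/2\rceil$ is optimal. We also prove the corresponding statement for $C_n$-equivalence.
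\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected, oriented $3$-manifold, and let $\mathcal L$ be the set of isotopy classes of oriented, ordered links in $M$. The finite type invariants of Goussarov and Vassiliev come from a filtration
\[
\Z\mathcal L=J_0\supset J_1\supset\cdots,
\]
in which $J_d$ is spanned by the alternating sums of resolutions of singular links with $d$ double points. We call a link $L$ \emph{$J_d$-trivial} if $L-U\in J_d$, where $U$ is the unlink with the same number of components. This means that no invariant of degree $<d$, with values in any abelian group, distinguishes $L$ from $U$. We call $L$ \emph{$C_n$-trivial} if it is $C_n$-equivalent to $U$ in the sense of \cite{G,H}.

For knots in $S^3$, being $J_n$-trivial is the same as being $C_n$-trivial \cite{G,H}. For links the two conditions can be a factor of two apart. Recall that a link is \emph{Brunnian} if all its proper sublinks are unlinks.

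\begin{theorem}[Habiro {\cite[Theorems 2 and 3]{Hb}}]\label{t:habiro}
An $(n+1)$-component Brunnian link in $M$ is $C_n$-trivial if $n\ge1$, and $J_{2n}$-trivial if $n\ge2$.
\end{theorem}

For $M=S^3$, the first assertion is also due to Miyazawa and Yasuhara \cite{MY}. Meilhan, Seida and Yasuhara \cite[Theorems 1.1 and A.1]{MSY} extended both assertions to links in $S^3$, with any number of components, whose $n$-component sublinks are unlinks. Habiro and Meilhan \cite{HM1,HM2} studied the invariants of degree $2n$. In particular, they proved that a link-homotopically trivial $(n+1)$-component Brunnian link is $J_{2n+1}$-trivial.

In all these results the small sublinks are assumed to be isotopic to unlinks. We show that it is enough for them to satisfy the conclusion. The number of components of $L$ is arbitrary in the next two theorems, the second of which is our main result.

\begin{theorem}\label{t:C}
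Let $n\ge1$. A link $L$ in $M$ is $C_n$-trivial if and only if every sublink of $L$ with at most $n$ components is $C_n$-trivial.
\end{theorem}

\begin{theorem}\label{t:main}
Let $d\ge3$. A link $L$ in $M$ is $J_d$-trivial if and only if every sublink of $L$ with at most $\lceil d/2\rceil$ components is $J_d$-trivial. For every $M$ and $d$, the statement becomes false if $\lceil d/2\rceil$ is replaced by a smaller number.
\end{theorem}

The unlink is essential for the factor $1/2$. For comparing two arbitrary links modulo $J_d$, even the sublinks with $d-3$ components do not suffice (Remark~\ref{r:pairs}).

Theorem \ref{t:C} is a short exercise in clasper calculus. Theorem \ref{t:main} is harder, because its hypothesis gives no geometric information directly. We pass through Milnor invariants. If $M$ is compact and the components of $L$ are null-homotopic, then the preimage $\tilde L$ of $L$ in the universal cover has Milnor invariants (Section \ref{s:lifts}). For $M=S^3$ these are the usual $\bar\mu$-invariants of $L$.

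\begin{theorem}\label{t:detect}
Let $M$ be compact and $n\ge1$. Suppose that no real-valued invariant of degree $\le 2n-2$ distinguishes any sublink of $L$ with at most $n$ components from an unlink. Then the components of $L$ are null-homotopic, and all Milnor invariants of $\tilde L$ of length $\le n$ vanish.
\end{theorem}

For an $m$-component link $L$ and $S\subset\{1,\dots,m\}$, let $L_S$ be the corresponding sublink. Let $L|S$ be obtained from $L$ by replacing the components outside $S$ with split unknots, and set
\[
c(L)=\sum_S(-1)^{m-|S|}\,L|S\ \in\Z\mathcal L .
\]
If $L$ is Brunnian, then $c(L)=L-U$.

\begin{theorem}\label{t:bound}
Let $M$ be compact and $k\ge2$. Let $L$ be an $m$-component link with null-homotopic components, such that all Milnor invariants of $\tilde L$ of length $\le k$ vanish. Then
\[
c(L)\in J_w,\qquad w=\left\lceil\frac{2mk}{k+1}\right\rceil .
\]
For $M=S^3$, the number $w$ cannot be increased for any $m$ and $k$ with $2\le k\le2m$.
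\end{theorem}

The bound $2mk/(k+1)$ is due to Cochran and Melvin \cite[Theorem 2.5]{CM}, following Kricker and Spence \cite{KS} for $k=2$. They state it for the Jones polynomial in $S^3$ and derive it from the Kontsevich integral, a method which reaches the rational invariants in $S^3$. Theorem \ref{t:bound} holds over $\Z$ and in every compact $M$, and this requires a geometric proof.

The two theorems also give information beyond degree $2n-1$.

\begin{corollary}\label{c:next}
Let $M$ be compact and $n\ge2$. Let $L$ be a link whose sublinks with at most $n$ components are $J_{2n+2}$-trivial, for instance an $(n+1)$-component Brunnian link.
\begin{enumerate}
\item $L$ is $J_{2n+1}$-trivial if and only if the Milnor invariants of $\tilde L$ of length $\le n+1$ vanish.
\item If those of length $\le 2n+2$ vanish, then $L$ is $J_{2n+2}$-trivial.
\end{enumerate}
\end{corollary}

\section{Preliminaries}

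\subsection{Claspers}

We use the terminology of \cite{H,Hb}. A \emph{tree} is a simple strict tree clasper. A tree with $l$ leaves has degree $l-1$, and is also called a $C_{l-1}$-tree. A \emph{forest} is a finite set of disjoint trees. The result of surgery on $L$ along a forest $F$ is denoted by $L^F$, and we set
\[
[L;F]=\sum_{F'\subset F}(-1)^{|F|-|F'|}L^{F'} .
\]
Links which are $C_n$-equivalent are congruent modulo $J_n$, and their corresponding sublinks are $C_n$-equivalent.

A \emph{Brunnian move} on $l\ge2$ strands replaces a trivial $l$-string tangle in a ball by a tangle having the same proper subtangles up to isotopy. Surgery along a tree with $l$ leaves is such a move. We need the following facts.

\begin{enumerate}
\item[(F1)] A Brunnian move, and also its inverse, is realized by a forest in the ball, each tree of which has exactly one leaf on each strand \cite[Theorem 9, Lemma 7]{Hb}.
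\item[(F2)] A crossing change between an edge of a tree $T$ and a strand changes the result of surgery by surgeries along trees which have one leaf on the strand through each leaf of $T$, and one more leaf on the crossed strand. This is \cite[Lemmas 7 and 8]{Hb}, applied in a ball containing $T$ and the crossing.
\item[(F3)] A tree for $L^F$ can be isotoped off a regular neighborhood of $F$ \cite[Lemma 13 and the proof of Lemma 14]{Hb}. Hence successive surgeries along trees can be combined into one forest.
\item[(F4)] For a forest $F$ of $C_j$-trees, the $C_{j+1}$-equivalence class of $L^F$ is unchanged by homotopies of the trees during which the leaves slide along $L$, two leaves of one tree never passing each other. Two trees which differ by a half twist of an edge cancel modulo $C_{j+1}$-equivalence \cite[Theorems 4.3 and 4.7]{H}.
\item[(F5)] Let $T$ be a tree with $l\ge3$ leaves for a tangle $\gamma$. Suppose that $\kappa$ circle components of $\gamma$ bound disjoint disks, each of which misses the other components and meets $T$ only in one arc in one leaf. Then $\gamma^T-\gamma$ lies in $J_{l-1+\kappa}$ if $\kappa<l$, and in $J_{2l-2}$ if $\kappa=l$. This is the Monopoly Lemma \cite[Lemma 16]{Hb}.
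\end{enumerate}

Let $U=U_1\cup\dots\cup U_m$ bound disjoint disks $D_1,\dots,D_m$. A forest $F$ for $U$ is \emph{clean} if it meets these disks only in one arc in each leaf. Let $F_S$ consist of the trees of $F$ all of whose leaves lie on $U_S$. Deleting a component trivializes the trees with a leaf on it, so for clean $F$ we have
\begin{equation}\label{e:clean}
(U^F)|S\cong U^{F_S}.
\end{equation}

\subsection{Milnor invariants in the universal cover}\label{s:lifts}

Let $M$ be compact, with fundamental group $\pi$ and universal cover $\tilde M$. Let $Y$ be the universal cover of $M$ if $M$ is closed, and of the double of $M$ otherwise. The double retracts onto $M$. Hence $\tilde M\subset Y$, and $\pi$ acts freely and properly on $Y$.

By the prime decomposition and geometrization (see \cite{AFW}), $Y$ is a connected sum, along a tree, of copies of $S^3$, $\R^3$ and $S^2\times\R$. Thus each compact subset of $Y$ lies in the interior of a \emph{punctured sphere}, that is, a submanifold homeomorphic to $S^3$ minus finitely many open balls. Capping it off turns a finite link in $Y$ into a link in $S^3$. By Alexander's theorem, the type of this link does not depend on the punctured sphere. It is therefore invariant under isotopy and under $\pi$.

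Suppose that the components of $L$ are null-homotopic. The components of $\tilde L$ are circles, which we call \emph{lifts}, and $\pi$ permutes them freely. A lift has \emph{color} $i$ if it covers $L_i$. Every finite set of lifts is a link in $S^3$, so every sequence $I$ of lifts has a Milnor invariant $\bar\mu(I)$ \cite{Mi}. These are the \emph{Milnor invariants of $\tilde L$}. We will use Milnor's theorem that a repeated index may be replaced by distinct $0$-framed parallels \cite[Theorem 7]{Mi}.

\section{Sublinks and $C_n$-equivalence}

\begin{proof}[Proof of Theorem \ref{t:C}]
Only the `if' part needs proof. The components of $L$ are null-homotopic, so $L$ is $C_1$-trivial. Suppose that $L$ is $C_j$-trivial with $j<n$. Choose a forest $F$ of $C_j$-trees for $U$, with as few trees as possible, such that $U^F$ is $C_{j+1}$-equivalent to $L$. By (F2), we may assume that $F$ is clean.

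Suppose that $F$ contains a tree, and let $S$ be the set of components which this tree meets. Then $|S|\le j+1\le n$. By \eqref{e:clean}, $U^{F_S}$ is $C_{j+1}$-equivalent to $L|S$, and hence to $U$. By general position, the $C_{j+1}$-moves which turn $U^{F_S}$ into $U$ can be made away from $F\setminus F_S$. Carrying $F\setminus F_S$ along, we obtain a smaller forest with the same property as $F$. This is a contradiction, so $F$ is empty and $L$ is $C_{j+1}$-trivial.
\end{proof}

\section{Milnor invariants and admissible moves}

In this section $M$ is compact, $k\ge2$ is fixed, and all links have null-homotopic components.

\subsection{Definition of admissible moves}

\begin{definition}\label{d:large}
A finite multiset $I$ of lifts is \emph{large} if one of the following holds.
\begin{enumerate}
\item[(a)] $|I|\ge k+1$.
\item[(b)] Three members of $I$ have the same color.
\item[(c)] $k$ is odd, and $I$ consists of $(k-1)/2$ lifts taken twice and one lift taken once.
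\end{enumerate}
Otherwise $I$ is \emph{small}. The \emph{type} of a Brunnian move, or of a tree, is obtained by lifting its ball to $\tilde M$ and listing the lifts which contain the strands. The move or the tree is \emph{admissible} if its type is large. We say that $L$ satisfies $(*_k)$ if $\bar\mu(I)=0$ for every sequence $I$ whose multiset is small.
\end{definition}

A multiset which contains a large one is large. Hence the invariants occurring in $(*_k)$ have no indeterminacy once $(*_k)$ holds. Clearly $(*_k)$ holds if all Milnor invariants of $\tilde L$ of length $\le k$ vanish.

\begin{proposition}\label{p:moves}
A link satisfies $(*_k)$ if and only if it is related to an unlink by admissible moves.
\end{proposition}

For $M=S^3$ and $k\ge2m$, this amounts to Yasuhara's characterization of the links which are self $\Delta$-equivalent to an unlink \cite{Y}. The `if' part is the next lemma.

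\begin{lemma}\label{l:inv}
Admissible moves preserve $(*_k)$.
\end{lemma}

\begin{proof}
By (F1), it suffices to consider an admissible tree. Let $I$ be small. The link in $S^3$ formed by the lifts in $I$ changes by surgeries along finitely many lifts of the tree. Consider one of them. Its multiset is large, so it is not contained in $I$. Hence some lift $c$ occurs $r\le2$ times in $I$ and carries at least $r+1$ leaves.

If some leaf lies on a lift outside $I$, the surgery has no effect. Otherwise $r\ge1$, and the surgery is realized by $C_r$-moves with all leaves on $c$ \cite[Proposition 3.1]{FY}. (This also follows from \cite[Theorem 9]{Hb}, applied to $r+1$ strands of $c$ in the complement of the other strands.) Replace each other component by as many parallels as it has occurrences in $I$. Then $\bar\mu(I)$ becomes an invariant in which no index occurs more than $r$ times. Such an invariant is preserved by $C_r$-moves with all leaves on one component \cite[Theorem 2.1]{FY}.
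\end{proof}

\subsection{A knot in the complement of an unlink}

Consider a link $U'\cup K$, where $U'$ is an $(m-1)$-component unlink. Let $M'$ be the exterior of $U'$, with a base point on $K$. Then
\[
G=\pi_1(M')=\pi*\langle x_1,\dots,x_{m-1}\rangle=\Phi\rtimes\pi ,
\]
where the $x_i$ are meridians. The group $\Phi=\pi_1(\tilde M\setminus\tilde U')$ is free on the meridians $x_c=px_ip^{-1}$ of the lifts $c=(i,p)$ of the components of $U'$. Let $\tilde K$ be the lift of $K$ through the base point of $\tilde M$.

Consider the ring with $\Z$-basis the monomials $X_{c_1}\cdots X_{c_j}p$, where $p\in\pi$, subject to $pX_cp^{-1}=X_{pc}$. Such a monomial has \emph{degree} $j$ and \emph{type} $\{c_1,\dots,c_j,\tilde K,p\tilde K\}$. Let $R$ be the quotient by the monomials whose type satisfies (a) or (b). Thus $R$ has as a basis the monomials of degree $\le k-2$ in which no color occurs three times. Let $E\subset R$ be spanned by the monomials whose type satisfies (c). These have $p=1$ and odd degree $k-2$; in particular $E=0$ for even $k$.

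The Magnus expansion $x_c\mapsto1+X_c$, $p\mapsto p$ is a surjection $\theta\colon\Z G\to R$. Its kernel is the additive group $\mathfrak a$ spanned by the elements
\begin{equation}\label{e:gen}
(y_1-1)\cdots(y_j-1)g,
\end{equation}
where $g\in G$, each $y_s$ is conjugate to one of the $x_i$, and either $j\ge k-1$ or three of the $y_s$ are conjugate to the same $x_i$. Indeed, $\mathfrak a$ is an ideal killed by $\theta$, and $X_c\mapsto x_c-1$ defines an inverse $R\to\Z G/\mathfrak a$. The involution $\bar g=g^{-1}$ of $\Z G$ preserves $\mathfrak a$, so it descends to $R$.

\begin{lemma}\label{l:alg}
If $x\in R$ and $x+\bar x\in\Z+E$, then $x\in\Z+E+\{y-\bar y\mid y\in R\}$.
\end{lemma}

\begin{proof}
Put $X_i=X_{(i,1)}$. Each monomial is uniquely a word $v=p_0X_{i_1}p_1\cdots X_{i_j}p_j$. Set $v^*=p_j^{-1}X_{i_j}\cdots X_{i_1}p_0^{-1}$, and call $v$ a palindrome if $v^*=v$. Since $\bar X_i=-X_i+X_i^2$, the lowest term of $\bar v$ is $(-1)^jv^*$. A palindrome of odd degree has the form $uX_iu^*$. In its type, $\tilde K$ and the lifts coming from $u$ occur twice, and the middle lift occurs once. Hence it lies in $E$ if its degree is $k-2$.

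Subtract an integer from $x$ so that its augmentation is zero. Then $x+\bar x\in E$. We remove the terms of $x$ degree by degree. Let $x_j$ be the lowest part of $x$, of degree $j$. If $j=k-2$, first subtract the monomials of $x_j$ which lie in $E$. Since $\bar E=E$, we now have
\[
x_j+(-1)^jx_j^*=0 .
\]
By subtracting elements $y-\bar y$, we can remove the monomials of $x_j$ which are not palindromes. If $j$ is even, the equation shows that no palindrome occurs. If $j=k-2$ is odd, the palindromes have already been removed.

Suppose that $j$ is odd and $j<k-2$. By subtracting further elements $y-\bar y$, we reduce the coefficient of each palindrome to $0$ or $1$. Then
\[
x=\sum\pm\,uX_i\bar u+z ,
\]
where the sum is over distinct nonzero palindromes $uX_iu^*$, and $z$ has only terms of degree $\ge j+1$. The part of $x+\bar x$ of even degree $j+1$ vanishes, so
\[
\sum\pm\,uX_iX_iu^*+z_{j+1}+z_{j+1}^*=0 .
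\]
The color $i$ does not occur in $u$, since $uX_iu^*\ne0$. As $j+1\le k-2$, the words $uX_iX_iu^*$ are distinct basis elements of $R$. They are palindromes, so their coefficients in $z_{j+1}+z_{j+1}^*$ are even. Hence the sum is empty, and $x_j=0$.
\end{proof}

Suppose now that $K$ is null-homotopic in $M'$. Let $\hat K$ be its lift through the base point of the universal cover of $M'$. The equivariant self-linking of $K$ (compare \cite{S}) is
\[
\lambda(K)=\sum_{g\ne1}\lk(\hat K,g\hat K)\,g\ \in\Z G/\Z .
\]
An arc from $K$ to $K$ has \emph{class} $g$ if it lifts to an arc from $\hat K$ to $g\hat K$. A crossing change of sign $\epsilon$ along such an arc adds $\epsilon(g+\bar g)$ to $\lambda(K)$.

\begin{lemma}\label{l:lambda}
If $U'\cup K$ satisfies $(*_k)$, then $\theta(\lambda(K))\in\Z+E$.
\end{lemma}

\begin{proof}
Write $\lambda(K)=\sum_p\lambda_p\,p$ with $\lambda_p\in\Z\Phi$. Fix a monomial $X_{c_1}\cdots X_{c_j}p\ne1$ of small type. Let $K'=p\tilde K$ if $p\ne1$, and let $K'$ be a $0$-framed parallel of $\tilde K$ if $p=1$.

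Take a singular disk in $\tilde M\setminus\tilde U'$ bounded by $\tilde K$ and transverse to $K'$. It expresses $\tilde K$, in the complement of $\tilde U'\cup K'$, as a product $\prod_qf_qz^{\epsilon_q}f_q^{-1}$, where $z$ is a meridian of $K'$. If $z$ is suitably based, the image of $\sum_q\epsilon_qf_q$ in $\Z\Phi$ is $\lambda_p$, up to an integer when $p=1$.

Keep only the lifts $c_1,\dots,c_j$ and $K'$, and pass to $S^3$. Modulo a high term of the lower central series, write the $f_q$ as words in the $x_{c_s}$ and $z$. Expand the product by $x_c\mapsto1+X_c$ and $z\mapsto1+\zeta$. The coefficient of $X_{c_1}\cdots X_{c_j}\zeta$ represents $\bar\mu(c_1\dots c_jK'\tilde K)$, which is zero by $(*_k)$ and Milnor's theorem on parallels. It is also the coefficient of $X_{c_1}\cdots X_{c_j}$ in $\sum_q\epsilon_qf_q|_{z=1}$, that is, in $\lambda_p$.
\end{proof}

\subsection{Proof of Proposition \ref{p:moves}}

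We use the following Brunnian moves. Take $j$ arcs which start at a point of $K$ next to the base point, end on the link, and are otherwise disjoint from the link and from each other. A regular neighborhood of their union is a ball which meets the link in $j+1$ strands. Let $y_s$ be the meridian at the end of the $s$th arc, based along that arc. By the choice of the arc, $y_s$ can be any conjugate of a meridian. Let $v$ be an iterated commutator in which each $y_s$ occurs once. Keeping the other strands fixed, let the central strand run along the word $v$, as in a pure braid. Deleting any strand makes this braid trivial. We call this the \emph{move along $v$}.

Let $L$ satisfy $(*_k)$. We argue by induction on $m$, the case $m=0$ being empty. The first $m-1$ components can be turned into an unlink by surgeries along admissible trees, and these can be isotoped off the last component. So we may assume that $L=U'\cup K$. By Lemma \ref{l:inv}, $(*_k)$ continues to hold throughout the proof.

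\emph{Step 1. We make $K$ null-homotopic in $M'$.} Call a monomial or an iterated commutator in the letters indexed by $c_1,\dots,c_j$ large if $\{c_1,\dots,c_j,\tilde K\}$ is large. Let $\Phi_0\subset\Phi$ be the normal closure of the large commutators in the $x_c$. It contains the $k$th term $\Gamma_k$ of the lower central series. The large monomials span an ideal, and the Magnus expansion of each element of $\Phi_0$ is $1$ modulo this ideal. By $(*_k)$, the same is true of the class $[K]\in\Phi$.

Suppose that $[K]=vv'$ with $v\in\Phi_0$ and $v'\in\Gamma_j$. The part of degree $j$ of the expansion of $v'$ is a Lie element made of large monomials. The free Lie ring is multigraded and embeds in the free associative ring, so this element is an integral combination of large brackets. Hence $[K]\in\Phi_0\Gamma_{j+1}$. By induction, $[K]\in\Phi_0$. Moves along conjugates of large commutators are admissible, and they reduce $[K]$ to $1$.

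\emph{Step 2. We make $\lambda(K)=0$.} Now $K$ is obtained from a trivial knot in $M'$ by crossing changes, so $\lambda(K)=x+\bar x$ for some $x\in\Z G$. By Lemmas \ref{l:lambda} and \ref{l:alg}, we have $\lambda(K)=b+\bar b$, where $b$ is an integral combination of generators \eqref{e:gen} of $\mathfrak a$ and of products $(x_{c_1}-1)\cdots(x_{c_j}-1)$ with $X_{c_1}\cdots X_{c_j}\in E$.

Let $a=(y_1-1)\cdots(y_j-1)g$ be one of these elements. Choose $j$ arcs giving the meridians $y_s$, and one more arc, of class $g$, giving a meridian $z$ of $K$. The moves along
\[
v=[y_1,[y_2,\dots,[y_j,z]\dots]]
\]
and along $v^{-1}$ are admissible. By induction on $j$, the word $v$ is a product of conjugates $uz^{\pm1}u^{-1}$, where the $u$ are words in the $y_s$ and $\sum\pm u=(y_1-1)\cdots(y_j-1)$. Each factor is inserted by one crossing change of $K$ along an arc of class $ug$. Hence these two moves keep $K$ null-homotopic and change $\lambda(K)$ by $\pm(a+\bar a)$, with opposite signs. Such moves reduce $\lambda(K)$ to $0$.

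\emph{Step 3. We make $K$ trivial.} Write $K=O^F$, where $O$ is a trivial knot in a ball in $M'$ and $F$ is a forest of $C_1$-trees. Up to homotopy, a tree of $F$ is determined by its class $\{g,g^{-1}\}$ and by the sign of its crossing change, and a half twist reverses the sign. Since $\lambda(K)=0$, the trees with $g\ne1$ can be grouped in pairs with the same class and opposite signs. (If $g=g^{-1}$, the coefficient of $g$ in $\lambda(K)$ is twice the sum of the signs.) The trees with $g=1$ can be homotoped into the ball. By (F4), $K$ is $C_2$-equivalent in $M'$ to a knot in the ball, and hence to $O$ \cite{MN}. These $C_2$-moves have three leaves on $K$, so they are admissible. \qed

\section{Milnor invariants and the Goussarov-Vassiliev filtration}

We continue to assume that $M$ is compact.

\subsection{The bound in Theorem \ref{t:bound}}

Call a tree \emph{good} if it has at least $k+1$ leaves, or at least three leaves on one component. Call it \emph{paired} if it is admissible but not good. A paired tree has $k$ leaves: two on each of $(k-1)/2$ components, which we call \emph{doubled}, and one on a further component. The following lemma is a variant of \cite[Lemma 14]{Hb}.

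\begin{lemma}\label{l:normal}
Let $L$ satisfy $(*_k)$, and let $r\ge1$. Then $L$ is $C_r$-equivalent to $U^F$ for a clean forest $F$ of good and paired trees. Moreover, each paired tree $T$ lies in a ball $B_T$ with the following properties.
\begin{enumerate}
\item The balls are disjoint from each other and from the good trees.
\item If $T$ has a leaf on $U_i$, then $B_T$ meets $D_i$ in a half-disk along $\partial D_i$. Otherwise $B_T$ misses $D_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{p:moves}, (F1) and (F3), $L$ is obtained from $U$ by surgery along a forest of admissible trees. Let $T$ be a paired tree in this forest. The leaves of a lift of $T$ lie on lifts of distinct colors. Choose a star-shaped graph in $M$, meeting the disks only in its ends on $U$, which lifts to a graph with one end on each of these lifts. Choose these graphs disjoint for different $T$, and let the $B_T$ be their regular neighborhoods. Since $\tilde M$ is simply connected, $T$ is homotopic to a clean tree in $B_T$. Let $P$ be the forest of these new trees, and put $V=U^P$. By (F4), the homotopies change the result of surgery by $C_k$-moves. Hence $L$ is obtained from $V$ by surgeries along good trees.

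We show by induction on $r$ that $L\cong V^{F_0\cup F_1}$, where $F_0$ is a clean forest of good trees outside the balls, and $F_1$ is a forest of good trees of degree $\ge r$. For $r=1$, take $F_0=\emptyset$ and use (F3).

Given $F_0$ and $F_1$, slide the leaves of $F_1$ along $V$ out of the balls, and push the edges and nodes of $F_1$ out of the balls. Then remove each intersection of an edge with a disk $D_i$ by pushing the edge across $\partial D_i$, along an arc in $D_i$ which avoids the balls and the rest of the forest. These operations consist of isotopies and of crossing changes between edges of $F_1$ and $V$. By (F2), they change the result of surgery by surgeries along good trees of degree $\ge r+1$. Add the modified $F_1$ to $F_0$, and collect the new trees into a forest by (F3). This completes the induction, and we take $F=P\cup F_0$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{t:bound}]
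Apply Lemma \ref{l:normal} with $r=2m$. Then $c(L)\equiv c(U^F)$ modulo $J_{2m}\subset J_w$. By \eqref{e:clean} we have $(U^F)|S=\sum_{F'\subset F_S}[U;F']$. Hence
\[
c(U^F)=\sum_{F'}[U;F'],
\]
where $F'$ runs over the subforests of $F$ which meet every component of $U$.

Fix such an $F'$, and let $e_i\ge1$ be the number of its leaves on $U_i$. Give each of these leaves the mass $2/e_i$, and let $s(T)$ be the total mass of the leaves of $T\in F'$. Then $\sum_Ts(T)=2m$. We will find disjoint balls $N_T\supset T$ and integers $w(T)$ such that
\begin{equation}\label{e:local}
(U\cap N_T)^T-U\cap N_T\in J_{w(T)}(N_T),\qquad w(T)\ge\frac k{k+1}\,s(T).
\end{equation}
The element $[U;F']$ is obtained by inserting these differences into the disjoint balls. It therefore lies in $J_{\sum w(T)}\subset J_w$, which proves the assertion.

Let $T$ have $l\ge3$ leaves, $\kappa$ of which lie on components with $e_i=1$. Then $s(T)\le l+\kappa$. In Cases 1--3, let $N_T$ be a regular neighborhood of the union of $T$ and the corresponding $\kappa$ disks $D_i$. By (F5), we may take $w(T)=l-1+\kappa$ if $\kappa<l$, and $w(T)=2l-2$ if $\kappa=l$.

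\emph{Case 1. $l\ge k+1$.} For either value of $w(T)$ we have $w(T)\ge\frac{l-1}{l}(l+\kappa)\ge\frac k{k+1}s(T)$.

\emph{Case 2. Three leaves of $T$ lie on one component.} Their total mass is at most $2$, so $s(T)\le l-1+\kappa=w(T)$.

\emph{Case 3. $T$ is paired, and $e_i\ge3$ for some doubled component.} Here $s(T)\le k+\kappa-\frac23$ and $w(T)=k-1+\kappa$. Since $k\ge3$, we have
\[
(k+1)w(T)-k\,s(T)\ge\kappa-1+\tfrac23k>0 .
\]

\emph{Case 4. $T$ is paired, and $e_i=2$ for every doubled component.} Let $N_T$ be a regular neighborhood of the union of $B_T$ and the disks of the doubled components. It is a ball, and $U\cap N_T$ consists of these components and one arc. Closing the arc gives a bijection from tangles in a ball with exactly one arc to links in $S^3$ with a marked component. This bijection identifies the two filtrations, since a singular link can be cut open at a nonsingular point. After closing, the arc becomes a circle as in (F5). Thus we may take $w(T)=(k-1)+1=k$, while $s(T)\le k+1$.

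A disk $D_i$ used in $N_T$ meets no other tree $T'\in F'$ and no ball $B_{T'}$ with $T'\in F'\setminus\{T\}$. So the balls $N_T$ can be chosen disjoint, and \eqref{e:local} holds.
\end{proof}

\subsection{A Gaussian invariant}\label{s:gauss}

The model for Theorem \ref{t:detect} is Cochran's formula, by which a coefficient of the Conway polynomial equals $\bar\mu(123)^2$ when the linking numbers vanish \cite{Co}. Quadratic expressions for Brunnian links appear in \cite{HM1,HM2}, and Gaussian integrals of Milnor invariants over a Lie algebra appear in Rozansky's work \cite{R}. We use positivity to rule out cancellation for arbitrary links.

Fix $r\ge1$, and let $\g=\mathfrak{su}(r+1)$ with the inner product $-\tr(xy)$. Let $\ell$ be a link in $S^3$ with set of components $S$. Let $x_c$, $c\in S$, be independent centered Gaussian vectors in $\g$ with covariance $t_c\cdot\mathrm{id}$. The expectation $\Ex$ is a functional on $S(\g)^{\otimes S}$ which is invariant in each factor. Through the Poincar\'e--Birkhoff--Witt isomorphism it becomes a functional on $U(\g)^{\otimes S}$ which is a trace in each factor, and so it defines a weight system. Apply this weight system to the Kontsevich integral of $\ell$ with zero framing, and multiply the part of degree $j$ by $h^j$. We obtain
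\[
W(\ell)\in1+h\,\R[t_c\mid c\in S][[h]] .
\]
It is multiplicative under split union. The coefficient of $h^j$ in $W$ is an invariant of degree $\le j$, and so is the coefficient of $h^j$ in $\log W$.

Let $\varphi(\ell)$ be the sum of the coefficients in $\log W(\ell)$ of the monomials $h^{2r}\prod t_c^{n_c}$ with $\sum n_c=r+1$ and all $n_c\ge1$. Then $\varphi$ is an invariant of degree $\le2r$. It vanishes if $\ell$ is split or $|S|>r+1$.

Suppose that the Milnor invariants of $\ell$ of length $\le r$ vanish. Set
\[
Q=\frac1{r+1}\sum_{c_1,\dots,c_{r+1}\in S}\bar\mu(c_1\dots c_{r+1})\tr(x_{c_1}\cdots x_{c_{r+1}}),
\]
and write $Q=\sum_{A\subset S}Q^A$, where $Q^A$ collects the terms with $\{c_1,\dots,c_{r+1}\}=A$. The polynomial $Q^A$ depends only on the sublink $A$, and vanishes if $A$ is split or $|A|>r+1$.

If $Q=0$, then all Milnor invariants of length $r+1$ vanish. Indeed, given $c_1\dots c_{r+1}$, evaluate $Q$ in the complexification at $x_c=\sum_{j:\,c_j=c}e_{j,j+1}$, where the $e_{j,j+1}$ are matrix units with indices modulo $r+1$. By cyclic symmetry, the value is $\bar\mu(c_1\dots c_{r+1})$.

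\begin{lemma}\label{l:var}
If the Milnor invariants of $\ell$ of length $\le r$ vanish, then $Q$ is real on $\g^S$, and
\[
2\varphi(\ell)=\sum_{A\cup B=S}\Cov(Q^A,Q^B),
\]
where the covariances are taken with all $t_c=1$.
\end{lemma}

\begin{proof}
Write $\ell$ as the closure of a string link $\sigma$. We use the following standard facts; see \cite[Section 2.2]{HM2}. The Kontsevich integral of $\ell$ is the closure of $Z(\sigma)\Delta(\nu)$, where $\Delta(\nu)$ is the cabled value of the unknot and has trivial tree part. In terms of open diagrams, this product is the exponential of a series of connected diagrams. By Habegger and Masbaum \cite[Theorem 6.1]{HMa}, the tree part of the series vanishes in degrees $<r$. In degree $r$ it is the combination of trees which gives $\pm\sum_cX_c\otimes l_c$ when one sums over all choices of a root, where $l_c$ is the Lie element of degree $r$ in the $c$th longitude. A tree has $r+1$ possible roots, each giving the same polynomial on $\g^S$. Hence this combination evaluates to $\pm Q$, which is therefore real.

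Thus $W(\ell)=\Ex\exp\Psi$, where $\Psi$ is a sum of terms $h^jq$ with $q$ a homogeneous polynomial of degree $e\ge1$, the number of legs. We have $e-j\le1$, with equality only for trees. For trees we have $e\ge r+1$, and the tree term with $e=r+1$ is $\pm h^rQ$.

Expand $\log\Ex\exp\Psi$ in joint cumulants of these terms. A cumulant has degree $\sum j$ in $h$, and total degree $\frac12\sum e$ in the $t_c$. For these degrees to be $2r$ and $r+1$, we need $\sum e=2r+2$ and $\sum(e-j)=2$. So at least two of the terms are trees, and these two use up all the legs. The part of $\log W(\ell)$ of this bidegree is therefore $\frac12h^{2r}\Cov(Q,Q)$. Finally, every monomial of $\Cov(Q^A,Q^B)$ involves exactly the $t_c$ with $c\in A\cup B$.
\end{proof}

\subsection{Proof of Theorem \ref{t:detect}}

Let $L$ be a link in $M$ with null-homotopic components. We add up $\varphi$ over the sublinks of $\tilde L$.

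\begin{lemma}\label{l:finite}
For each $j\ge1$, there are only finitely many $\pi$-orbits of non-split sets of $j$ lifts.
\end{lemma}

\begin{proof}
We construct finite families $\mathcal C_s$ of $s$-element sets of lifts such that every non-split finite set with at least $s$ elements contains a translate of a member of $\mathcal C_s$. For $s=1$, take one lift of each color. For each $A\in\mathcal C_s$, choose a punctured sphere containing $A$ in its interior. Only finitely many lifts meet it. A non-split set which properly contains $A$ must contain one of these lifts outside $A$, since otherwise a boundary sphere splits it. Let $\mathcal C_{s+1}$ consist of the sets obtained by adding such a lift to $A$.
\end{proof}

For a $\pi$-set with finite stabilizers, let $\sum'$ denote the sum over representatives of the orbits, each term being divided by the order of the stabilizer. For an invariant function supported on finitely many orbits, such a sum can be computed by first summing over the fibers of an equivariant map to another such $\pi$-set. Define
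\[
f(L)=\osum_S\varphi(S),
\]
where $S$ runs over the nonempty finite sets of lifts. The sum is finite by Lemma \ref{l:finite}. Grouping the sets $S$ according to their set $C$ of colors, we get
\begin{equation}\label{e:fC}
f(L)=\sum_{1\le|C|\le r+1}f_C(L_C),
\end{equation}
where each $f_C$ is a link invariant. Extend $f_C$ by zero to the links which have an essential component.

The invariant $f_C$ has degree $\le2r$. Indeed, take a singular link with $2r+1$ double points and null-homotopic components. The lifts of all its resolutions are indexed by the same $\pi$-set. Switching the resolution of one double point changes a finite set of crossings of a given $S$, and these sets are disjoint for different double points. By telescoping, the alternating sum of the resulting links in $S^3$ lies in $J_{2r+1}$, so $\varphi$ vanishes on it. Also $f_C$ vanishes on the unlink, because a set of several lifts is then split, and $\varphi$ vanishes on the unknot by Lemma \ref{l:var}.

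\begin{proposition}\label{p:pos}
Suppose that the Milnor invariants of $\tilde L$ of length $\le r$ vanish. Then $f(L)\ge0$, with equality only if those of length $r+1$ vanish.
\end{proposition}

\begin{proof}
Fix an orthonormal basis of $\g$. Let $\alpha$ run over the finitely supported multi-indices in the coordinates of the vectors $x_c$, where $c$ is any lift. Let $H_\alpha$ be the corresponding products of Hermite polynomials, which are orthonormal when all $t_c=1$. For each finite set $A$ of lifts, write $Q^A=\sum_\alpha a_{A,\alpha}H_\alpha$. By Lemma \ref{l:finite}, each lift belongs to only finitely many $A$ with $Q^A\ne0$, so all the sums below are finite. By Lemma \ref{l:var},
\[
2f(L)=\osum_{(A,B)}\Cov(Q^A,Q^B)
=\osum_{(A,B,\alpha),\ \alpha\ne0}a_{A,\alpha}\,a_{B,\alpha}
=\osum_{\alpha\ne0}\Bigl(\sum_Aa_{A,\alpha}\Bigr)^2 .
\]
If $|\alpha|=r+1$, the inner sum is a nonzero multiple of the coefficient of $x^\alpha$ in $Q^A$, where $A$ is the set of lifts involved in $\alpha$. Hence $f(L)=0$ forces $Q^A=0$ for all $A$.
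\end{proof}

\begin{proof}[Proof of Theorem \ref{t:detect}]
The indicator function of a homotopy class is an invariant of degree $0$, so the components of $L$ are null-homotopic. For $1\le r\le n-1$, the hypothesis and \eqref{e:fC} give $f(L)=0$. Apply Proposition \ref{p:pos} for $r=1,\dots,n-1$ in turn.
\end{proof}

\subsection{Sharpness in Theorem \ref{t:bound}}

Let $2\le k\le2m$, and put $p=2m-w=\lfloor2m/(k+1)\rfloor$, so that $p<m$. Take a cycle with $2(m-p)$ vertices, and join the vertices in consecutive pairs by $m-p$ further edges. Cut these further edges. If $p\ge1$, also cut $p$ edges of the cycle so as to leave $p$ paths with at least $k-1$ vertices each. This is possible because $2(m-p)\ge p(k-1)$. Attach the two ends of the $i$th cut to the $i$th of $m$ circles. We obtain a diagram of degree $w$.

Evaluate the weight system of Section \ref{s:gauss} on this diagram, and take the coefficient of $t_1\cdots t_m$. This reglues the cuts. The result is $\pm\dim\g$ times the $(m-p)$th power of the Casimir eigenvalue of the adjoint representation, so it is nonzero.

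If $p\ge1$, the diagram consists of trees with at least $k+1$ legs. If $p=0$, then $k=2m$ and the diagram is a wheel. By the STU relation it is a difference of two trees with $k+1$ legs, and we replace it by one of them which has nonzero value.

Realize the trees by a forest $F$ for $U$ in $S^3$. The Kontsevich integral of $[U;F]$ starts with plus or minus the diagram (see \cite[Section 3.5]{HM2}), so $[U;F]\notin J_{w+1}$. Since $F$ meets every component, $c([U;F])=[U;F]$. Hence $c(U^{F'})\notin J_{w+1}$ for some $F'\subset F$. The link $U^{F'}$ is $C_k$-trivial, so its Milnor invariants of length $\le k$ vanish \cite[Theorem 7.2]{H}. This completes the proof of Theorem \ref{t:bound}. \qed

\section{Sublinks and the Goussarov-Vassiliev filtration}

\subsection{Proof of Theorem \ref{t:main}}

Deleting components and adding split unknots both preserve $J_d$. This gives the `only if' part.

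For the converse, set $n=\lceil d/2\rceil$, so that $n\ge2$ and $2n-1\le d\le2n$. A relation modulo $J_d$ involves only finitely many singular links and isotopies. Hence the hypothesis holds in a compact, connected submanifold containing $L$, and we may assume that $M$ is compact. By M\"obius inversion,
\begin{equation}\label{e:moebius}
L-U=\sum_{S\ne\emptyset}c(L_S)\sqcup U_{\{1,\dots,m\}\setminus S}.
\end{equation}
If $1\le|S|\le n$, all sublinks of $L_S$ are $J_d$-trivial, and so $c(L_S)\in J_d$.

Since $d\ge2n-1$, Theorem \ref{t:detect} shows that the components of $L$ are null-homotopic and that the Milnor invariants of $\tilde L$ of length $\le n$ vanish. If $|S|\ge n+1$, then $2|S|n/(n+1)\ge2n$. Theorem \ref{t:bound} with $k=n$ now gives $c(L_S)\in J_{2n}\subset J_d$. Hence $L-U\in J_d$.

For optimality, place Milnor's $n$-component link in a ball in $M$; for $n=2$ this is the Hopf link. Its proper sublinks are unlinks. If it were $J_d$-trivial, it would be so in a compact submanifold, where its preimage has a nonzero Milnor invariant of length $n$. This contradicts Theorem \ref{t:detect}. \qed

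\begin{proof}[Proof of Corollary \ref{c:next}]
The `only if' part of (1) is Theorem \ref{t:detect} with $n+1$ in place of $n$. For the rest, use \eqref{e:moebius}. The terms with $|S|\le n$ lie in $J_{2n+2}$. For $|S|\ge n+1$, apply Theorem \ref{t:bound} with $k=n+1$ and with $k=2n+2$, noting that
\[
\frac{2(n+1)^2}{n+2}>2n,\qquad\frac{(2n+2)^2}{2n+3}>2n+1 .\qedhere
\]
\end{proof}

\subsection{Remarks}

\begin{remark}
The Hopf link shows that Theorem \ref{t:main} fails for $d=2$. The number $n$ in Theorem \ref{t:C} is optimal for $n\ge2$, since Milnor's $n$-component link is not $C_n$-trivial, by Lemma \ref{l:inv} with $k=n$. For $n\ge3$ this link is $J_{2n-2}$-trivial by Theorem \ref{t:habiro}, so the degree $2n-2$ in Theorem \ref{t:detect} is optimal as well.
\end{remark}

\begin{remark}\label{r:pairs}
The unlink in Theorem \ref{t:main} cannot be replaced by an arbitrary link. Take a closed chain of $m\ge3$ rings in $S^3$, and give one ring a half twist between its two clasps. The two signs of the twist give links $L_+$ and $L_-$, which differ at one self-crossing. If any other ring is deleted, this crossing becomes nugatory. Hence the corresponding proper sublinks of $L_+$ and $L_-$ are isotopic.

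Smoothing the crossing gives an open chain of $m+1$ rings, whose Conway polynomial is $\pm z^m$. Thus $\nabla(L_+)-\nabla(L_-)=\pm z^{m+1}$, and $L_+-L_-\notin J_{m+2}$. So for $d\ge5$, the sublinks with at most $d-3$ components do not determine a link modulo $J_d$. Related examples for $C_k$-moves are given in \cite[Section 5]{MSY}.
\end{remark}

\end{document}
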